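\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\cp}{\mathbin{\square}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Threshold for Zero-sum Subsequences of Length $k\exp(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with Davenport constant $D(G)$, and let $s_{m}(G)$ be the least length that forces a sequence over $G$ to contain a zero-sum subsequence of length $m$. Gao, Han, Peng, and Sun conjectured that $s_{k\exp(G)}(G)=k\exp(G)+D(G)-1$ as soon as $k\exp(G)\ge D(G)$. For a $p$-group of exponent $q$ we prove this formula whenever $kq\ge D(G)-1+q/p$, with no restriction on the prime or the rank. At most one value of $k$ is left open for each $p$-group, and there the formula is off by at most $q/p$. In particular, Kubertin's formula $s_{kq}(C_{q}^{r})=(k+r)q-r$ holds for all prime powers $q$ and all $k>r$. For an arbitrary finite abelian group we prove the formula whenever $k\exp(G)\ge D(G)\lceil\log_{2}|G|\rceil$; Gao's classical theorem requires $k\exp(G)\ge|G|$. The proof for $p$-groups combines division of polynomials on the Boolean cube with a vanishing theorem in cohomology. The proof for general groups is isoperimetric.
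\end{abstract}
\maketitle

\section*{Introduction}

The study of zero-sums of prescribed length begins with the following theorem.

\begin{thm}
\cite{EGZ} Among any $2n-1$ integers one can find $n$ whose sum is a multiple of $n$.
\end{thm}

This paper is about the range of lengths in which an equally simple statement holds for groups of higher rank.

We write $[a,b]$ for the set of integers from $a$ to $b$ and $C_{n}$ for the cyclic group of order $n$. Let $G=C_{n_{1}}\oplus\cdots\oplus C_{n_{r}}$, with $1<n_{1}\mid\cdots\mid n_{r}=\exp(G)$, be a nontrivial finite abelian group. A sequence $S=g_{1}\cdots g_{N}$ over $G$ is written multiplicatively. It has \emph{length} $|S|=N$ and \emph{sum} $\sigma(S)=\sum g_{i}$, and $\Sigma_{a}(S)$ denotes the set of sums of its subsequences of length $a$. Let $s_{m}(G)$ be the least $N$ such that $0\in\Sigma_{m}(S)$ whenever $|S|\ge N$. The Davenport constant $D(G)$ is the least length that forces a nonempty zero-sum subsequence. We put
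\[
\dd(G)=D(G)-1,\qquad\dd^{*}(G)=\sum_{i=1}^{r}(n_{i}-1).
\]
Then $\dd(G)\ge\dd^{*}(G)$, and Olson \cite{Olson} proved that equality holds for $p$-groups.

Let $n=\exp(G)$. Appending $kn-1$ zeros to a longest zero-sum free sequence shows that $s_{kn}(G)\ge kn+D(G)-1$. Gao \cite{Gao} proved that this is an equality if $kn\ge|G|$, and it is strict if $kn<D(G)$ \cite{GT,GHPS}. So the least integer $\ell(G)$ such that equality holds for all $k\ge\ell(G)$ satisfies
\[
k_{0}(G):=\Big\lceil\frac{D(G)}{n}\Big\rceil\le\ell(G)\le\frac{|G|}{n}.
\]

\begin{conjecture}
\label{conj}\cite{GHPS} For every finite abelian group $G$ we have $\ell(G)=k_{0}(G)$.
\end{conjecture}

This contains Kubertin's earlier conjecture \cite{Kubertin} that $s_{kq}(C_{q}^{r})=(k+r)q-r$ for prime powers $q$ and $k\ge r$.

Most of the progress has been for $p$-groups with $p$ large compared to $k_{0}=k_{0}(G)$. He \cite{He}, building on Kubertin's method, proved $\ell(G)\le p+k_{0}$ when $p$ exceeds a constant multiple of $k_{0}$, and asked for a bound independent of $p$. Grynkiewicz \cite{Gry} gave one: $\ell(G)\le\binom{k_{0}}{2}+1$ if $p>k_{0}(k_{0}-1)$. Conjecture \ref{conj} itself is known for $p$-groups with $k_{0}\le4$ and $p\ge2k_{0}-1$ \cite{HZ,Gry}, and for elementary $2$-groups, see \cite{Sidorenko}. The last cases of Kubertin's conjecture in rank three were settled recently by Zhang and Zhang \cite{ZZ}.

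Our main result determines $\ell(G)$ to within $1$ for every $p$-group.

\begin{thm}
\label{thm:p}Let $p$ be any prime and let $G$ be a finite abelian $p$-group with $\exp(G)=q>1$. If $kq\ge D(G)-1+q/p$, then
\[
s_{kq}(G)=kq+D(G)-1.
\]
If we only assume $kq\ge D(G)$, then $s_{kq}(G)\le kq+D(G)-1+q/p$.
\end{thm}

\begin{cor}
\label{cor:p}For $G$ as in Theorem \ref{thm:p} we have $\ell(G)\le k_{0}(G)+1$, and Conjecture \ref{conj} holds for $G$ whenever the least nonnegative residue of $-D(G)$ modulo $q$ is at least $q/p-1$. Moreover,
\[
s_{kq}(C_{q}^{r})=(k+r)q-r
\]
for all $k\ge r+1$, and also for $k=r$ if $r\ge q/p$.
\end{cor}

We deduce Theorem \ref{thm:p} from a statement about arbitrary sums. It says that for lengths in the middle range, the only obstruction is a congruence modulo $q$.

\begin{thm}
\label{thm:target}Let $G$ be a finite abelian $p$-group with $\exp(G)=q>1$. Let $S$ be a sequence over $G$ of length $a+b$, where
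\[
\min(a,b)\ge\dd(G),\qquad\max(a,b)\ge\dd(G)+q/p.
\]
Then $\Sigma_{a'}(S)\subseteq\Sigma_{a}(S)$ for every $a'\equiv a\pmod q$.
\end{thm}

The term $q/p$ in Theorem \ref{thm:target} cannot be lowered even by one, as we show in the final section. We do not know how to remove it from Theorem \ref{thm:p}.

For general groups we know of no earlier bound on $\ell(G)$ that is subexponential in the rank. We prove Conjecture \ref{conj} up to a logarithmic factor.

\begin{thm}
\label{thm:general}Let $G$ be a finite abelian group with $\exp(G)=n>1$. If $kn\ge\dd^{*}(G)\lceil\log_{2}|G|\rceil$, then $s_{kn}(G)=kn+D(G)-1$.
\end{thm}

For example, $\ell(C_{n}^{r})\le r\lceil r\log_{2}n\rceil$ for all $n$ and $r$, where Gao's theorem gives $n^{r-1}$.

The idea behind Theorem \ref{thm:target} is as follows. The subsequences with a given sum form a subset $F$ of the cube $\{0,1\}^{N}$ whose indicator function has degree at most $\dd(G)$ modulo $p$. If $F$ misses the layer $|x|=a$, we take a function of least degree supported on $F$ and divide it by an equation of that layer, in order to lower its degree. When $p$ is small this equation vanishes on many other layers too, and the quotient must be corrected there. The obstruction to the correction is a class in a first cohomology group. We show that this group vanishes unless many terms of $S$ lie in an affine subspace of $G/pG$, and we exclude that case by an argument in the group algebra.

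The next section contains the lemmas on the cube. The two sections after it prove the vanishing theorem and the results on $p$-groups. The proof of Theorem \ref{thm:general} follows, and is independent of the rest.

\section*{Preliminary Lemmas}

Fix a prime $p$ and let $K$ be an algebraic closure of $\mathbb{F}_{p}$. Binomial coefficients are read in $K$, and $q,Q,w$ always denote powers of $p$. We use Lucas' theorem in the following forms, valid for all integers $n,u$ and $v\ge0$. The value $\binom{n}{Q}$ is the $p$-adic digit of $n$ in the place $Q$, the function $\binom{n-1}{Q-1}$ is the indicator of $Q\mid n$, and
\[
\binom{n}{l+vQ}=\binom{n}{l}\binom{n}{vQ},\qquad\binom{uQ}{l}=0,\qquad\binom{uQ}{vQ}=\binom{u}{v}\qquad(0<l<Q).
\]

Let $M$ be the algebra of functions $\{0,1\}^{N}\to K$, and let $M_{t}$ be the span of the monomials of degree at most $t$, with $M_{t}=0$ for $t<0$. The associated graded algebra is
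\[
E=K[x_{1},\ldots,x_{N}]/(x_{1}^{2},\ldots,x_{N}^{2}).
\]
The class of $f\in M_{t}$ in $E_{t}=M_{t}/M_{t-1}$ is its \emph{symbol}. Write $|x|=\sum x_{i}$, and write $e_{l}$ for the $l$-th elementary symmetric polynomial. For integers $c,c_{i}$, the identity $(1+T)^{c_{i}x_{i}}=1+((1+T)^{c_{i}}-1)x_{i}$ on the cube shows that
\begin{equation}
\binom{c+\sum c_{i}x_{i}}{l}\in M_{l},\quad\text{with symbol }e_{l}(c_{1}x_{1},\ldots,c_{N}x_{N}).\label{eq:symbol}
\end{equation}

We first reduce questions about layers of the cube to one variable. Say that a function of $n$ on an interval of integers has \emph{degree at most $t$} if it is a linear combination of the $\binom{n}{i}$ with $0\le i\le t$. The operator $\Delta f(n)=f(n+1)-f(n)$ lowers the degree by one, and a nonzero function of degree at most $t$ cannot vanish at $t+1$ consecutive integers.

A \emph{layered space} is a finite-dimensional vector space $U$ which is a direct sum of layers indexed by $n\in\mathbb{Z}$, and which has an increasing filtration $(U_{t})$ with $\binom{n}{l}U_{t}\subseteq U_{t+l}$. Here a function of $n$ acts by a scalar on each layer. A short exact sequence of layered spaces is required to preserve layers and to be exact on each $U_{t}$. The space $M$ is layered by $n=|x|$. Let $U(j,N)$ be the layered space of all functions on $[j,N-j]$, in which $U(j,N)_{t}$ consists of the functions of degree at most $t-j$. The following is a linear form of the symmetric chain decomposition \cite{BTK}.

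\begin{lem}
\label{lem:chains}The layered space $M$ is an iterated extension of spaces $U(j,N)$ with $0\le j\le N/2$.
\end{lem}

\begin{proof}
Adjoining a new variable $x$ turns a layered space $U$ into $U\oplus xU$, with filtration $U_{t}\oplus xU_{t-1}$ and layers indexed by $n+x$. This operation preserves short exact sequences. Applied to $U(j,N)$ it gives the space of functions $f(n,x)=f_{0}(n)+xf_{1}(n)$ on $[j,N-j]\times\{0,1\}$. Send such an $f$ to the function
\[
n\longmapsto f(n-1,1)-f(n,0)=f_{1}(n-1)-\Delta f_{0}(n-1)\qquad(n\in[j+1,N-j]).
\]
This map preserves layers and sends each filtration step onto the corresponding step of $U(j+1,N+1)$, which is the zero space if $j=N/2$. Its kernel consists of the functions $h(n+x)=h(n)+x\Delta h(n)$ with $h$ defined on $[j,N+1-j]$. Such a function lies in step $t$ exactly when $h$ has degree at most $t-j$. So the kernel is $U(j,N+1)$, and the lemma follows by induction on $N$.
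\end{proof}

For a fixed integer $a$ put
\[
X_{Q}=\{x\in\{0,1\}^{N}:|x|\equiv a\pmod Q\}.
\]
Part (i) of the next lemma is closely related to the description of the ideal of a layer by Heged\H{u}s and R\'onyai \cite{HR}.

\begin{lem}
\label{lem:divide}Let $f\in M_{t}$.

\emph{(i)} If $f$ vanishes on $X_{Q}$ and $t\le\min(a,N-a)$, then $f=\sum_{0<l<Q}\binom{|x|-a}{l}f_{l}$ with $f_{l}\in M_{t-l}$.

\emph{(ii)} If $f$ vanishes outside $X_{Q}$ and $t<\max(a',N-a')$ for all $a'\equiv a\pmod Q$, then $f=\binom{|x|-a-1}{Q-1}f'$ with $f'\in M_{t-Q+1}$.
\end{lem}

\begin{proof}
Both statements make sense for any layered space, and both pass to extensions: represent the image of $f$ in the quotient, subtract a lift of this representation, and represent the remainder in the subspace. By Lemma \ref{lem:chains} we may therefore assume that $f$ is a nonzero function on $[j,N-j]$ of degree at most $t-j$. In particular $j\le t$.

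(i) The interval $[j,N-j]$ contains $[a,a+t-j]$. Write $f=\sum_{i\le t-j}c_{i}\binom{n-a}{i}$. Evaluating at $n=a+uQ$ gives $\sum_{v}c_{vQ}\binom{u}{v}=0$ for $0\le uQ\le t-j$, so every $c_{vQ}$ is zero. The other terms factor as $c_{l+vQ}\binom{n-a}{l}\binom{n-a}{vQ}$ with $0<l<Q$.

(ii) Let $a_{1}<\cdots<a_{m}$ be the points of $[j,N-j]$ congruent to $a$ modulo $Q$. We can write
\[
f=\binom{n-a-1}{Q-1}\sum_{v=0}^{u}c_{v}\binom{n-a_{1}}{vQ},\qquad u\le m-1,\quad c_{u}\ne0,
\]
and we must show that $t-j-uQ\ge Q-1$. In characteristic $p$ we have $\Delta^{Q}f(n)=f(n+Q)-f(n)$. Hence $\Delta^{uQ}f$, a function on $[j,N-j-uQ]$ of degree at most $t-j-uQ$, equals $c_{u}$ at $a_{1},\ldots,a_{m-u}$ and vanishes elsewhere. If $u\le m-2$ it has $Q-1$ consecutive zeros between $a_{1}$ and $a_{2}$, and we are done. If $u=m-1$ it has $a_{1}-j$ zeros before $a_{1}$ and $N-j-uQ-a_{1}$ zeros after it. This gives $t\ge a_{1}$ and $t\ge N-a_{1}$, contrary to the hypothesis.
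\end{proof}

Let $\Gamma$ be the divided power algebra, with basis $\gamma_{0},\gamma_{1},\ldots$, where $\deg\gamma_{l}=l$ and $\gamma_{l}\gamma_{m}=\binom{l+m}{l}\gamma_{l+m}$. The $\gamma_{l}$ with $l<Q$ span a subalgebra
\[
\Gamma_{Q}=K[\gamma_{w}:w<Q]/(\gamma_{w}^{p}:w<Q),
\]
over which $\Gamma$ is free. The associated graded space of a layered space is a $\Gamma$-module, with $\gamma_{l}$ induced by $\binom{n}{l}$. On $E$, the element $\gamma_{l}$ acts as multiplication by $e_{l}=e_{l}(x_{1},\ldots,x_{N})$. Let $W_{L}$ be the quotient of $\Gamma$ by the span of the $\gamma_{l}$ with $l\ge L$. For a graded module $V$, let $V[j]$ be $V$ with all degrees raised by $j$. The graded module of $U(j,N)$ is then $W_{N-2j+1}[j]$.

\begin{lem}
\label{lem:free}\emph{(i)} In degrees at most $N/2$, the $\Gamma$-module $E$ agrees with a free graded module.

\emph{(ii)} As a $\Gamma_{q}$-module, $E$ is an iterated extension of free modules and of modules $W_{L}[(N+1-L)/2]$ with $1\le L<q$.
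\end{lem}

\begin{proof}
The module $W_{N-2j+1}[j]$ agrees with $\Gamma[j]$ up to degree $N-j\ge N/2$. Lifting the generators of the subquotients in Lemma \ref{lem:chains} gives a surjection from a free module onto $E$. By counting dimensions it is bijective in degrees at most $N/2$. This proves (i).

For (ii) we induct on $N$. Adjoining a variable turns a free module into an extension of two free modules. By the proof of Lemma \ref{lem:chains}, it turns $W_{L}[j]$ into a module with submodule $W_{L+1}[j]$ and quotient $W_{L-1}[j+1]$. Finally, $W_{q}$ is free over $\Gamma_{q}$.
\end{proof}

\section*{The Cohomological Method}

Fix $q$. Let $\Lambda=K[z_{1},\ldots,z_{m}]/(z_{1}^{p},\ldots,z_{m}^{p})$, where each $z_{l}$ has degree $w_{l}\le q/p$, and let $V$ be a finite-dimensional $\Lambda$-module graded in nonnegative degrees. The tensor product of the periodic resolutions of $K$ over the algebras $K[z_{l}]/(z_{l}^{p})$ shows that $H^{*}(\Lambda,V)=\operatorname{Ext}_{\Lambda}^{*}(K,V)$ is the cohomology of
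\[
C(\Lambda,V)=V\otimes\bigwedge(\xi_{1},\ldots,\xi_{m})\otimes K[\zeta_{1},\ldots,\zeta_{m}],\qquad\partial=\sum_{l}\Big(z_{l}\xi_{l}+z_{l}^{p-1}\zeta_{l}\frac{\partial}{\partial\xi_{l}}\Big).
\]
The variables $\xi_{l}$ and $\zeta_{l}$ have cohomological degrees $1$ and $2$, and internal degrees $-w_{l}$ and $-pw_{l}$. The differential preserves internal degree. The vanishing of $H^{1}(\Lambda,V)$ in internal degree $s$ has the following concrete meaning:
\begin{equation}
\begin{gathered}
\text{if }c_{l}\in V_{s+w_{l}}\text{ satisfy }z_{l}c_{l'}=z_{l'}c_{l}\text{ and }z_{l}^{p-1}c_{l}=0\text{ for all }l,l',\\
\text{then there is }c\in V_{s}\text{ with }c_{l}=z_{l}c\text{ for all }l.
\end{gathered}\label{eq:H1}
\end{equation}

Define the \emph{weight} of an element of cohomological degree $i$ and internal degree $s$ to be $s+iq/2$. Then $\partial$ raises weights by $q/2$, and $\xi_{l}$ and $\zeta_{l}$ have the nonnegative weights $q/2-w_{l}$ and $q-pw_{l}$. Let $\nu(\Lambda,V)$ be the least weight in which $H^{*}(\Lambda,V)$ is nonzero. We will use three immediate facts. A lower bound for $\nu$ passes to extensions. By the K\"unneth formula, $\nu(\Lambda\otimes\Lambda',V\otimes V')=\nu(\Lambda,V)+\nu(\Lambda',V')$; in particular, generators that act as zero do not affect $\nu$. Finally, cohomology in weights at most $h$ depends only on the part of $V$ in degrees at most $h+q/2$.

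\begin{lem}
\label{lem:rankone}Let $q>1$, and let $\zeta$ be the variable attached to the generator $\gamma_{q/p}$ of $\Gamma_{q}$. Then $C(\Gamma_{q},E)[\zeta^{-1}]$ has no cohomology in weights less than $N/2$.
\end{lem}

\begin{proof}
The variable $\zeta$ has weight zero, and inverting it kills the cohomology of a free module. By Lemma \ref{lem:free}(ii) it is enough to show that
\[
\nu(\Gamma_{q},W_{L})\ge(L-1)/2\qquad(1\le L\le q).
\]
We prove this by induction on $q$, starting from the trivial case $q=1$. Write $L=pL'+L_{0}$ with $0\le L_{0}<p$, and $\Gamma_{q}=\Gamma_{p}\otimes\Gamma'$, where $\Gamma'$ is $\Gamma_{q/p}$ with its degrees multiplied by $p$.

The module $W_{L}$ has the submodule $W_{L_{0}}[pL']$, on which the generators of $\Gamma'$ act as zero. If $L_{0}>0$, its cohomology over $\Gamma_{p}$ is the kernel of $\gamma_{1}$ in even degrees and the cokernel of $\gamma_{1}$ in odd degrees. These have weights at least $pL'+\min(L_{0}-1,q/2-1)\ge(L-1)/2$. The quotient is $W_{pL'}=\Gamma_{p}\otimes W'$, where $W'$ is $W_{L'}$ with its degrees multiplied by $p$. If $L'>0$, induction shows that it has $\nu\ge(p-1)+p(L'-1)/2\ge(L-1)/2$.
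\end{proof}

We now pass to higher rank. Let
\[
R=K[y_{1},\ldots,y_{r}]/(y_{1}^{q_{1}},\ldots,y_{r}^{q_{r}}),\qquad1<q_{j},\quad q_{j}\mid q.
\]
The space $R_{1}$ of linear forms carries the flag of subspaces $\{v:v^{w}=0\}$. Call a basis of $R_{1}$ \emph{adapted} if each of these subspaces is spanned by a part of it. Every adapted basis gives a presentation of $R$ of the same form, and every subspace $W\subseteq R_{1}$ is spanned by a part of some adapted basis. The top degree of the subalgebra generated by $W$ is the sum of $q_{j}-1$ over that part, namely
\begin{equation}
\delta(W)=\sum_{w<q}(p-1)w\cdot\dim\{v^{w}:v\in W\}.\label{eq:delta}
\end{equation}

Make $R$ a Hopf algebra in which the linear forms are primitive, and let $\Lambda=R^{*}$ be the dual algebra. Given $v_{1},\ldots,v_{N}\in R_{1}$, let $\lambda\in\Lambda$ act on $E$ as multiplication by $(\lambda\otimes1)\big(\prod_{i}(1+v_{i}\otimes x_{i})\big)$. This definition does not involve a basis. An adapted basis identifies $\Lambda$ with $\Gamma_{q_{1}}\otimes\cdots\otimes\Gamma_{q_{r}}$, and if $v_{i}=\sum_{j}v_{ij}y_{j}$, then $\gamma_{l}$ in the $j$-th factor acts as $e_{l}(v_{1j}x_{1},\ldots,v_{Nj}x_{N})$. For $I\subseteq[1,N]$, let $\langle v_{I}\rangle$ be the span of the $v_{i}$ with $i\in I$, and let $E(I)$ be the subalgebra of $E$ generated by the $x_{i}$ with $i\in I$.

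\begin{prop}
\label{prop:vanish}With this notation,
\[
\nu(\Lambda,E)\ge\mu:=\min_{I\subseteq[1,N]}\Big(\delta(\langle v_{I}\rangle)+\frac{N-|I|}{2}\Big).
\]
\end{prop}

For $q=3$, a closely related statement about $H^{0}$ was proved by Yu \cite{Yu} by a direct induction. The proposition is a vanishing line in the sense of Anderson and Davis \cite{AD}. Our reduction to rank one uses the idea, due to Dade \cite{Dade} and Carlson \cite{Carlson}, of testing a module along one direction at a time.

\begin{proof}
We induct on $q$, and for fixed $q$ on $N$. If $q=1$ or $N=0$ then $\mu=0$ and there is nothing to prove. After discarding tensor factors that act trivially, we may assume that the $v_{i}$ span $R_{1}$. Put $\kappa=q/p$, and number the basis so that $q_{j}=q$ exactly for $j\le\rho$. If $\rho=0$ we apply the result for $\kappa$, since weights only increase when $\kappa$ is replaced by $q$. So let $\rho\ge1$.

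For $j\le\rho$ let $\xi_{j},\zeta_{j}$ be the variables attached to $\gamma_{\kappa}$ in the $j$-th factor, and put $A=K[\zeta_{1},\ldots,\zeta_{\rho}]$. These $\zeta_{j}$ have weight zero and all other $\zeta$'s have positive weight. Hence the part of $C=C(\Lambda,E)$ of any given weight is a free $A$-module of finite rank. For $v=\sum c_{j}y_{j}$ put
\[
\zeta(v)=\sum_{j\le\rho}c_{j}^{q}\zeta_{j}.
\]
The action of $\zeta(v)$ on $H^{*}(\Lambda,E)$ does not depend on the adapted basis. Indeed, $H^{*}(\Lambda,E)$ is the cohomology of the group scheme $\operatorname{Spec}R$. Up to a fixed nonzero scalar, $\zeta_{j}$ acts as the cup product with the Bockstein of the primitive element $y_{j}^{\kappa}$, and the Bockstein map is additive and $p$-semilinear \cite[Part I, Chapter 4]{Jantzen}. So $\zeta(v)$ acts as the Bockstein of $v^{\kappa}$.

Let $h=\nu(\Lambda,E)$ and let $H$ be the cohomology in weight $h$, a finitely generated graded $A$-module. Let $\mathfrak{p}$ be a minimal prime of its support, and let $c$ be the codimension of $\mathfrak{p}$. Then $H_{\mathfrak{p}}$ is nonzero of finite length. Divide $C_{\mathfrak{p}}$ by the $c$ members of a regular system of parameters of $A_{\mathfrak{p}}$, one at a time. By the long exact sequence, each step lowers the least weight of the cohomology by exactly $q/2$, and the new lowest cohomology is the kernel of the parameter on the old one. Therefore
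\begin{equation}
C\otimes_{A}(A_{\mathfrak{p}}/\mathfrak{p}A_{\mathfrak{p}})\text{ has nonzero cohomology in weight }h-cq/2.\label{eq:fibre}
\end{equation}
This holds whichever adapted basis is used to build $C$.

\emph{Case 1: $\mathfrak{p}\ne(\zeta_{1},\ldots,\zeta_{\rho})$.} The zero set of $\mathfrak{p}$ is an irreducible cone of positive dimension. Choose a point $u\ne0$ on it such that $\zeta(v_{i})$ vanishes at $u$ only if $\zeta(v_{i})\in\mathfrak{p}$. Let $I$ be the set of these $i$, and let $J$ be its complement. As the $v_{i}$ span $R_{1}$, the set $J$ is nonempty. The forms $v$ with $\zeta(v)(u)=0$ make up a hyperplane containing $\{v:v^{\kappa}=0\}$ and $\langle v_{I}\rangle$. Choose the adapted basis so that $y_{2},\ldots,y_{r}$ span this hyperplane and some of them span $\langle v_{I}\rangle$. At most $c$ of the latter have $q_{j}=q$, because the corresponding $\zeta_{j}$ lie in $\mathfrak{p}$.

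Now $\mathfrak{p}\subseteq(\zeta_{2},\ldots,\zeta_{\rho})$. By \eqref{eq:fibre} and semicontinuity, the complex
\[
C'=\big(C/(\zeta_{2},\ldots,\zeta_{\rho})C\big)[\zeta_{1}^{-1}]
\]
has nonzero cohomology in weight $h-cq/2$. Write $\Lambda=\Gamma_{q}\otimes\Lambda'$, separating the first factor. As a vector space,
\begin{equation}
C'=C(\Gamma_{q},E(J))[\zeta_{1}^{-1}]\ \otimes\ C(\Lambda',E(I))/(\zeta_{2},\ldots,\zeta_{\rho}).\label{eq:split}
\end{equation}
The algebra $\Gamma_{q}$ acts only through $E(J)$. An element of $\Lambda'$ acts as it does on $E(I)$, plus terms of positive degree in the $x_{i}$ with $i\in J$. Filter $C'$ by the internal degree of the first factor in \eqref{eq:split}. This filtration is finite in each bidegree, and its associated graded complex is the tensor product of the two complexes in \eqref{eq:split}. So that tensor product also has cohomology in weight $h-cq/2$.

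We have $v_{i1}\ne0$ for $i\in J$, so after rescaling these $x_{i}$ we can apply Lemma \ref{lem:rankone}. The cohomology of the first factor thus lies in weights at least $|J|/2$. By induction on $N$ we have $\nu(\Lambda',E(I))\ge\mu-|J|/2$. Dividing by one $\zeta_{j}$ lowers the least weight of the cohomology by at most $q/2$. It does not lower it at all if $y_{j}\notin\langle v_{I}\rangle$, for then the $j$-th factor acts trivially on $E(I)$. So the cohomology of the second factor lies in weights at least $\mu-|J|/2-cq/2$. Adding the two bounds gives $h\ge\mu$.

\emph{Case 2: $\mathfrak{p}=(\zeta_{1},\ldots,\zeta_{\rho})$.} Now $H$ has finite length, and we can divide by $\zeta_{1},\ldots,\zeta_{\rho}$ without localizing. A class of cohomological degree $i$ killed by $\zeta_{j}$ comes from a class of degree $i+1$ in the quotient. Hence $\bar{C}=C/\mathfrak{p}C$ has a nonzero class of weight $h-\rho q/2$ and cohomological degree at least $\rho$.

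Let $\Lambda_{0}\subset\Lambda$ be the dual of $R/(y_{1}^{\kappa},\ldots,y_{\rho}^{\kappa})$. If we filter $\bar{C}$ by the number of factors $\xi_{1},\ldots,\xi_{\rho}$, the graded complex is $\bigwedge(\xi_{1},\ldots,\xi_{\rho})\otimes C(\Lambda_{0},E)$. So there are $b\ge0$ and a nonzero class in $H^{i}(\Lambda_{0},E)$, of internal degree $s$ say, with
\[
b+i\ge\rho,\qquad h-\rho q/2=b(q/2-\kappa)+s+iq/2.
\]
By \eqref{eq:delta}, passing to this quotient of $R$ lowers $\mu$ by at most $\rho(q-\kappa)$. Induction on $q$ gives $s+i\kappa/2\ge\mu-\rho(q-\kappa)$. Since $(q-\kappa)/2\ge q/2-\kappa\ge0$, we get
\[
h-\rho q/2\ge\mu-\rho(q-\kappa)+(b+i)(q/2-\kappa)\ge\mu-\rho q/2.\qedhere
\]
\end{proof}

We need a version of this for the $\Lambda$-modules
\[
B_{Q}=E/(e_{1},\ldots,e_{Q-1}),
\]
which govern functions on $X_{Q}$. Here affine spans take the place of linear ones. For nonempty $I\subseteq[1,N]$, let $\delta_{I}$ be the value of $\delta$ on the span of the differences $v_{i}-v_{i'}$ with $i,i'\in I$.

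\begin{cor}
\label{cor:vanish}Let $q>1$. Suppose that $h+3q/2\le N/2$, and that $h<\delta_{I}+(N-|I|)/2$ for all nonempty $I\subseteq[1,N]$. Then $\nu(\Lambda,B_{Q})>h$ for all $Q\ge q$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:vanish} to the forms $v_{i}+y_{0}$ in $R[y_{0}]/(y_{0}^{q})$. The new factor $\Gamma_{q}$ acts on $E$ through the $e_{l}$. By \eqref{eq:delta}, the span of the forms indexed by a nonempty set $I$ has $\delta=\delta_{I}+q-1$. So $\nu(\Lambda\otimes\Gamma_{q},E)>h+q-1$.

Multiplication by $e_{q-1}$ gives a chain map $B_{q}[q-1]\to C(\Gamma_{q},E)$. For a free module in place of $E$ this map would be injective with exact cokernel. By Lemma \ref{lem:free}(i), it is injective with exact cokernel in weights at most $N/2-q/2$. The same then holds for
\[
C(\Lambda,B_{q}[q-1])\longrightarrow C(\Lambda\otimes\Gamma_{q},E),
\]
which is filtered by copies of the first map shifted by nonnegative weights. This map is therefore injective on cohomology in weights at most $h+q-1$, and $\nu(\Lambda,B_{q})>h$.

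Now suppose $\nu(\Lambda,B_{Q})>h$ for some $Q\ge q$. By Lemma \ref{lem:free}(i), the sequence of $\Lambda$-modules
\[
0\longrightarrow B_{pQ}[pQ]\xrightarrow{\ e_{Q}^{p-1}\ }B_{Q}[Q]\xrightarrow{\ e_{Q}\ }B_{Q}\longrightarrow B_{pQ}\longrightarrow0
\]
becomes exact when we divide out all degrees above $N/2$. Doing so does not affect cohomology in weights at most $h+q$. Suppose $h'=\nu(\Lambda,B_{pQ})\le h$. The module $B_{Q}$ has no cohomology in weight $h'$, and $B_{Q}[Q]$ has none in weight $h'+q/2$. So the two connecting maps embed the cohomology of $B_{pQ}$ in weight $h'$ into that of $B_{pQ}[pQ]$ in weight $h'+q$. The latter is zero because $h'+q-pQ<h'$, a contradiction.
\end{proof}

\section*{Bounds for $p$-Groups}

Let $G=C_{q_{1}}\oplus\cdots\oplus C_{q_{r}}$ be a $p$-group of exponent $q>1$, and put $\dd=\dd(G)=\sum(q_{j}-1)$. Let $S=g_{1}\cdots g_{N}$, choose integer coordinates $g_{ij}$ for $g_{i}$, and use the notation of the last section with $v_{i}=\sum_{j}g_{ij}y_{j}$. Fix an integer $a$ and a target $\tau\in G$ with coordinates $\tau_{j}$, and let
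\[
F=\Big\{x\in\{0,1\}^{N}:\sum x_{i}g_{i}=\tau\Big\}.
\]
The next lemma will supply the hypothesis of Corollary \ref{cor:vanish}. Like Olson's theorem, it is proved by multiplying out elements of an augmentation ideal.

\begin{lem}
\label{lem:halves}Suppose that $F$ meets $X_{q}$ but does not meet $X_{Q}$, where $Q>q$. Then for every nonempty $I\subseteq[1,N]$,
\[
(p-1)(|I|-2\delta_{I})\le p(Q-2)-(N-2\dd).
\]
\end{lem}

\begin{proof}
We work in the group algebra of $G\oplus C_{Q}$ over $\mathbb{F}_{p}$, writing $[g]$ for its basis elements. Put $\tilde{g}_{i}=(g_{i},1)$, $u_{i}=[\tilde{g}_{i}]-1$ and $u_{J}=\prod_{i\in J}u_{i}$. Let $Z$ be the subgroup generated by $(0,q)$, and note that $q\tilde{g}_{i}=(0,q)$ for every $i$. Let $\psi$ be the linear form that adds up the coefficients on the coset $(\tau,a)+Z$.

Since $F$ meets $X_{q}$, the form $\psi$ is nonzero on some product $\prod_{i\in J}(1+u_{i})$, and hence on some $u_{J}$. Choose $J_{1}$ maximal with $\psi(u_{J_{1}})\ne0$, and let $J_{2}$ be its complement. For every $J\subseteq J_{2}$, maximality gives
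\[
\psi\Big(u_{J_{1}}\prod_{i\in J}[\tilde{g}_{i}]\Big)=\psi(u_{J_{1}})\ne0.
\]
So every subset sum of $(\tilde{g}_{i})_{i\in J_{2}}$ can be completed, by terms indexed in $J_{1}$, to an element of $(\tau,a)+Z$. If these subset sums included a whole coset of $Z$, then one completion would reach all of $(\tau,a)+Z$, and $F$ would meet $X_{Q}$. It follows that no nonzero $u_{J}$ with $J\subseteq J_{2}$ is invariant under $Z$. If $u_{J_{2}}$ were zero, a maximal nonzero $u_{J}$ with $J\subset J_{2}$ would be invariant under some $\tilde{g}_{i}$, and so under $Z$. Thus $u_{J_{2}}$ is nonzero and not invariant under $Z$. With $\theta=[(0,q)]-1$ we have shown that
\begin{equation}
u_{J_{1}}\notin(\theta),\qquad\theta u_{J_{2}}\ne0,\label{eq:halves}
\end{equation}
the first because $\psi$ vanishes on the ideal $(\theta)$.

Identify $G/pG$ with the $\mathbb{F}_{p}$-span of the $y_{j}$. Then $\{v:v^{w}=0\}$ is the image of $\{g:wg=0\}$, so adapted bases over $\mathbb{F}_{p}$ lift to bases of $G$. Choose a basis $f_{1},\ldots,f_{r}$ of $G$, with $f_{j}$ of order $q_{j}$, such that the differences $g_{i}-g_{i'}$ $(i,i'\in I)$ span the same subspace of $G/pG$ as the $f_{j}$ with $j$ in some set $P$. Then $\delta_{I}=\sum_{j\in P}(q_{j}-1)$. Pick $i_{0}\in I$ and put $t_{0}=u_{i_{0}}$ and $t_{j}=[(f_{j},0)]-1$. The group algebra is
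\[
\mathbb{F}_{p}[t_{0},t_{1},\ldots,t_{r}]/(t_{0}^{Q},t_{1}^{q_{1}},\ldots,t_{r}^{q_{r}}),
\]
and $\theta=t_{0}^{q}$. Give degree $p$ to $t_{0}$ and to the $t_{j}$ with $j\in P$, and degree $1$ to the other $t_{j}$. Every monomial of every $u_{i}$ has degree at least $1$. If $i\in I$ the degree is at least $p$, because the coefficient of $f_{j}$ in $g_{i}-g_{i_{0}}$ is divisible by $p$ for $j\notin P$.

By \eqref{eq:halves}, $u_{J_{1}}$ has a monomial in which $t_{0}$ has exponent at most $q-1$, and $u_{J_{2}}$ has one in which it has exponent at most $Q-1-q$. In each of them the other variables contribute degree at most $\dd+(p-1)\delta_{I}$. Adding the degrees of these two monomials gives
\[
N+(p-1)|I|\le2\dd+2(p-1)\delta_{I}+p(Q-2).\qedhere
\]
\end{proof}

\begin{proof}
(of Theorem \ref{thm:target}) Here $N=a+b$. Suppose that $F$ meets $X_{q}$ but contains no point with $|x|=a$. For large $Q$ the set $X_{Q}$ is a single layer, so there is a $Q\ge q$ such that $F$ meets $X_{Q}$ but not $X_{pQ}$.

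\emph{Step 1: the cohomology vanishes.} Put $\epsilon=N-2\dd\ge q/p$ and $h=\dd-pQ+q/2$. Since $pQ\ge2q$, we have $h+3q/2\le\dd\le N/2$. The other hypothesis of Corollary \ref{cor:vanish} reads
\[
|I|-2\delta_{I}<2pQ-q+\epsilon.
\]
We check it using Lemma \ref{lem:halves} with the modulus $pQ$. If $p\ge3$, the left side is less than $\frac{3}{2}pQ\le2pQ-q$. If $p=2$, it is at most $2pQ-4-\epsilon$, which suffices because $2\epsilon\ge q$. Hence $\nu(\Lambda,B_{pQ})>h$. In particular, \eqref{eq:H1} holds for $V=B_{pQ}$ and all $s\le\dd-pQ$.

\emph{Step 2: a consequence for functions.} Let $\phi_{1},\ldots,\phi_{m}$ be the functions
\[
\binom{\sum_{i}g_{ij}x_{i}-\tau_{j}}{w}\qquad(j\in[1,r],\ w<q_{j}).
\]
They take values in $\mathbb{F}_{p}$, and their common zero set is $F$. By \eqref{eq:symbol} we have $\phi_{l}\in M_{w_{l}}$, where $w_{l}$ is the corresponding $w$, and the symbols of the $\phi_{l}$ give the action of the generators $z_{l}$ of $\Lambda$. The indicator function $\prod(1-\phi_{l}^{p-1})$ of $F$ lies in $M_{\dd}$.

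Let $\mathcal{B}_{t}$ be the space of restrictions of elements of $M_{t}$ to $X_{pQ}$. By Lemma \ref{lem:divide}(i), $\mathcal{B}_{t}/\mathcal{B}_{t-1}$ is the degree $t$ part of $B_{pQ}$ for all $t\le\dd$. We claim that for any function $g$ on $X_{pQ}$ and any $s\le\dd-pQ$,
\begin{equation}
\phi_{l}g\in\mathcal{B}_{s+w_{l}}\text{ for all }l\quad\Longrightarrow\quad g\in\mathcal{B}_{s}.\label{eq:lift}
\end{equation}
If $s<-q$, then every $\phi_{l}g$ is zero, so $g=0$ because $F$ misses $X_{pQ}$. We continue by induction on $s$. Let $c_{l}$ be the class of $\phi_{l}g$ in degree $s+w_{l}$ of $B_{pQ}$. From $\phi_{l}(\phi_{l'}g)=\phi_{l'}(\phi_{l}g)$ we get $z_{l}c_{l'}=z_{l'}c_{l}$. From $\phi_{l}^{p-1}(\phi_{l}g)=\phi_{l}g\in\mathcal{B}_{s+pw_{l}-1}$ we get $z_{l}^{p-1}c_{l}=0$. All degrees involved are at most $s+q\le\dd$. By Step 1 there is $g'\in\mathcal{B}_{s}$ with $\phi_{l}(g-g')\in\mathcal{B}_{s-1+w_{l}}$ for all $l$. Then $g-g'\in\mathcal{B}_{s-1}$ by induction, which proves \eqref{eq:lift}.

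\emph{Step 3: division.} Let $t$ be least such that some $f\in M_{t}$ restricts to a nonzero function on $X_{Q}$ that is supported on $F$. The indicator of $F$ shows that $t\le\dd$. Put
\[
\eta=\binom{|x|-a}{Q}\in M_{Q}.
\]
On $X_{Q}$ this is $(|x|-a)/Q$ modulo $p$, so its zero set there is $X_{pQ}$.

Since $f$ vanishes on $X_{pQ}$, Lemma \ref{lem:divide}(i) gives $f=\sum_{0<l<pQ}\binom{|x|-a}{l}f_{l}$ with $f_{l}\in M_{t-l}$. On $X_{Q}$ only the terms with $l=uQ$, $0<u<p$, survive. For these, $\binom{|x|-a}{uQ}=\binom{\eta}{u}$ is a polynomial of degree $u$ in $\eta$ without constant term. Thus
\[
f=\eta g\text{ on }X_{Q},\qquad g\in M_{t-Q}.
\]
In particular each $\phi_{l}g$ vanishes on $X_{Q}\setminus X_{pQ}$. So the function $\binom{|x|-a-1}{Q-1}\phi_{l}g\in M_{t-1+w_{l}}$ vanishes outside $X_{pQ}$. We have
\[
t-1+w_{l}<\dd+q/p\le\max(a',N-a')\qquad\text{for all }a'\equiv a\pmod{pQ}.
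\]
Indeed, for $a'=a$ this is the hypothesis, and for any other $a'$ the maximum is at least $\dd+pQ$. Lemma \ref{lem:divide}(ii) now shows that the restriction of $\phi_{l}g$ to $X_{pQ}$ lies in $\mathcal{B}_{t-pQ+w_{l}}$. By \eqref{eq:lift}, $g$ agrees on $X_{pQ}$ with some $g'\in M_{t-pQ}$. Then
\[
g-(1-\eta^{p-1})g'\in M_{t-Q}
\]
vanishes on $X_{pQ}$ and equals $f/\eta$ on the rest of $X_{Q}$. This contradicts the minimality of $t$.
\end{proof}

\begin{proof}
(of Theorem \ref{thm:p} and Corollary \ref{cor:p}) The empty subsequence shows that $0\in\Sigma_{0}(S)$. Apply Theorem \ref{thm:target} with $a=kq$ and $a'=0$. Taking $b=\dd$ gives the first assertion of Theorem \ref{thm:p}, and taking $b=\dd+q/p$ gives the second. The corollary follows because $k_{0}(G)q-D(G)$ is the least nonnegative residue of $-D(G)$, and $\dd(C_{q}^{r})=rq-r$.
\end{proof}

\section*{Bounds for General Groups}

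Call a nonempty set $A\subseteq G$ \emph{spanning} if it is not contained in a coset of a proper subgroup. Klopsch and Lev \cite{KL} showed that the $\dd^{*}(G)$-fold sumset of a spanning set is all of $G$. To work with distinct terms of a sequence, we need the summands to be allowed to differ.

\begin{prop}
\label{prop:colour}If $t=\dd^{*}(G)$ and $A_{1},\ldots,A_{t}\subseteq G$ are spanning, then $A_{1}+\cdots+A_{t}=G$.
\end{prop}

For a set $X$ of vertices in a finite directed graph $Z$, let $X^{+}$ consist of $X$ and its out-neighbors, and let $\beta_{Z}(x)$ be the minimum of $|X^{+}|$ over all $X$ of size $x$. Let $P_{m}$ be the undirected path on $[0,m-1]$, and let $\cp$ denote the Cartesian product. We use the isoperimetric theorem of Moghadam \cite{Moghadam} and of Bollob\'as and Leader \cite{BL}, in the form stated in \cite[Section 2]{OS}. Let $m_{1}\le\cdots\le m_{s}$, and order the vertices of $P_{m_{1}}\cp\cdots\cp P_{m_{s}}$ by increasing coordinate sum, breaking ties by decreasing lexicographic order. Then each initial segment $X$ minimizes $|X^{+}|$ among sets of its size, and $X^{+}$ is again an initial segment.

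\begin{proof}
(of Proposition \ref{prop:colour}) Write $Z\succeq Z'$ if $Z$ and $Z'$ have the same number of vertices and $\beta_{Y\cp Z}\ge\beta_{Y\cp Z'}$ for every directed graph $Y$. This relation is transitive and is preserved by taking the product with a fixed graph. We establish two instances of it by compression.

First, we claim that
\begin{equation}
P_{m}\cp P_{m'}\succeq P_{l}\cp P_{l'}\qquad\text{if }mm'=ll'\text{ and }l'\ge\max(m,m').\label{eq:grid}
\end{equation}
Call these grids $Z$ and $Z'$. Counting the neighbors of an initial segment, diagonal by diagonal, gives for $0<x<mm'$
\[
\beta_{Z}(x)-x=\min\Big(m,\ m',\ \min\Big\{i:\binom{i}{2}\ge x\Big\},\ \min\Big\{i:\binom{i+1}{2}\ge mm'-x\Big\}\Big),
\]
where $i$ ranges over positive integers and the binomial coefficients are ordinary integers. As $l\le\min(m,m')$, we get $\beta_{Z}\ge\beta_{Z'}$. Given $X\subseteq Y\cp Z$, replace its fiber $X_{y}$ over each $y\in Y$ by the initial segment of $Z'$ of the same size, and call the result $X'$. Initial segments are nested, so the fiber of $(X')^{+}$ over $y$ has size
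\[
\max\Big(\beta_{Z'}(|X_{y}|),\ \max_{y'\to y}|X_{y'}|\Big).
\]
The fiber of $X^{+}$ over $y$ is at least this large. This proves \eqref{eq:grid}.

Second, let $A$ generate $G$, and let $g\in A$ generate a subgroup $H$ of order $m>1$. For the directed Cayley graphs we have
\begin{equation}
\Cay(G,A)\succeq P_{m}\cp\Cay(G/H,A).\label{eq:cayley}
\end{equation}
The proof is the same, with the sets $\{y\}\times(x+H)$ as fibers. A nonempty proper subset of a fiber gains a point under translation by $g$, and every element of $A$ maps fibers bijectively to fibers.

We now show by induction on $|G|$ that $\Cay(G,A)\succeq P_{n_{1}}\cp\cdots\cp P_{n_{r}}$. For each prime $p$ and $j\ge0$, the group $p^{j}(G/H)$ is a quotient of $p^{j}G$ by a cyclic subgroup, so its $p$-rank is smaller by at most one. Hence the invariant factors $n_{i}'$ of $G/H$ satisfy $n_{i-1}\mid n_{i}'\mid n_{i}$, where $n_{0}=1$. Put $m_{i}=\prod_{j\le i}n_{j}/n_{j}'$. Then $m_{r}=m$, $m_{0}=1$, $m_{i}\le n_{i}$ and $m_{i}n_{i}'=m_{i-1}n_{i}$. So \eqref{eq:grid} gives $P_{m_{i}}\cp P_{n_{i}'}\succeq P_{m_{i-1}}\cp P_{n_{i}}$. Applying \eqref{eq:cayley}, the inductive hypothesis, and then these relations for $i=r,\ldots,1$, we obtain the claim.

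Finally, translate each $A_{i}$ so that it contains $0$; it then generates $G$. By the claim, the isoperimetric theorem, and induction on $i$, the size of $A_{1}+\cdots+A_{i}$ is at least the number of vertices of $P_{n_{1}}\cp\cdots\cp P_{n_{r}}$ with coordinate sum at most $i$. For $i=t$ this number is $|G|$.
\end{proof}

To find disjoint spanning sets inside a sequence we use the matroid union theorem \cite[Chapter 42]{Schrijver}. For matroids with rank functions $\rk_{i}$ on a common ground set $T$, it states that the largest union of independent sets, one from each matroid, has size $\min_{T'\subseteq T}\big(|T\setminus T'|+\sum_{i}\rk_{i}(T')\big)$.

\begin{proof}
(of Theorem \ref{thm:general}) Put $t=\dd^{*}(G)$ and $\dd=\dd(G)$. Let $\Omega$ count prime factors with multiplicity, and let $\omega$ be the number of distinct primes dividing $|G|$. Comparing prime by prime gives $2^{\Omega(|G|)+\omega}\le\frac{8}{3}|G|$. Hence $\Omega(|G|)+\omega-1\le\lceil\log_{2}|G|\rceil$, and $kn\ge t(\Omega(|G|)+\omega-1)$.

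Let $|S|=kn+\dd$. Among all cosets $g+H$ of all subgroups, choose one that maximizes the number of terms of $S$ in it minus $t\,\Omega(|H|)$. Translating $S$ does not change sums of length $kn$, so we may assume $g=0$. Let $T$ be the subsequence of terms lying in $H$. Comparison with the coset $G$ shows that
\begin{equation}
|T|\ge t(\Omega(|H|)+\omega-1)+\dd.\label{eq:T}
\end{equation}

For each prime $p$ dividing $|H|$, the vectors $(x+pH,1)\in(H/pH)\oplus\mathbb{F}_{p}$ define a matroid on the terms $x$ of $T$. Let $\rk_{p}$ be its rank function and put $r_{p}=\dim H/pH$. We claim that every subsequence $T'$ of $T$ satisfies
\[
|T|-|T'|\ge t\sum_{p}\big(r_{p}+1-\rk_{p}(T')\big).
\]
For empty $T'$ this follows from \eqref{eq:T}, since $\dd\ge t$ and $\sum_{p}(r_{p}+1)\le\Omega(|H|)+\omega$. Otherwise let $g'+H'$ be the smallest coset containing $T'$. The sum on the right is $\sum_{p}\dim H/(H'+pH)\le\Omega(|H/H'|)$, and the choice of $H$ gives $|T|-|T'|\ge t\,\Omega(|H/H'|)$. This proves the claim.

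Apply the matroid union theorem to $t$ copies of each matroid. For each $p$ we get $t$ independent sets of size $r_{p}+1$, and all these sets are disjoint. A union of one of them for each $p$ is spanning in $H$, since it lies in no coset of a maximal subgroup. With $t'=\dd^{*}(H)\le t$, we thus find disjoint subsequences $A_{1},\ldots,A_{t'}$ of $T$, each spanning in $H$ and of length at most $\Omega(|H|)+\omega$. (If $H$ is trivial then $t'=0$.) By \eqref{eq:T}, at least $\dd-t'$ terms of $T$ are left over.

Let $B$ be a shortest subsequence of $ST^{-1}$ with $\sigma(B)\equiv\sigma(S)\pmod H$. It is zero-sum free modulo $H$. Appending a zero-sum free sequence of length $t'$ over $H$ therefore gives a zero-sum free sequence over $G$, so $|B|+t'\le\dd$. Take $B$ together with any $\dd-|B|-t'$ of the left-over terms of $T$. By Proposition \ref{prop:colour} we can add one term from each $A_{i}$ so that the total sum is $\sigma(S)$. This subsequence has length $\dd$, and its complement is a zero-sum subsequence of length $kn$.
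\end{proof}

\section*{Closing Remarks and Open Problems}

We first show that Theorem \ref{thm:target} is sharp. For $q=p$ this follows from the strict inequality $s_{kp}(G)>kp+D(G)-1$ when $kp=D(G)-1$, which applies for instance to $G=C_{p}^{p}$. So let $\kappa=q/p>1$, and let $G=C_{\kappa}\oplus C_{q}\oplus C_{q}$ with basis $f_{0},f_{1},f_{2}$. Put $a=\dd(G)+\kappa-1=2q+2\kappa-4$, and
\[
S=0^{2q-\kappa-2}f_{1}^{q+\kappa-2}f_{2}^{q+\kappa-2}(f_{0}+f_{1}+f_{2})^{3\kappa-2},\qquad\tau=(\kappa-1)(f_{0}+2f_{1}+2f_{2}).
\]
Then $|S|=2a$. A subsequence has sum $\tau$ exactly when the multiplicities of its three nonzero terms are $(\kappa-1,\kappa-1,\kappa-1)$ or $(q-1,q-1,2\kappa-1)$. The possible lengths form the set
\[
[3\kappa-3,a-1]\cup[a+1,4q+\kappa-5].
\]
So $\tau$ lies in $\Sigma_{a-q}(S)$ but not in $\Sigma_{a}(S)$.

This is not a counterexample to Conjecture \ref{conj}, since $\tau\ne0$. It does show that the cases left open by Corollary \ref{cor:p} need an argument specific to zero sums. Our proof uses nothing about the target except that some subsequence with length in the right residue class attains it.

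\begin{problem*}
Can the term $q/p$ in the hypothesis of Theorem \ref{thm:p} be replaced by $1$? In particular, is $s_{rq}(C_{q}^{r})=2rq-r$ for all $r$ and all prime powers $q>pr$?
\end{problem*}

For general groups, the logarithm in Theorem \ref{thm:general} is the cost of setting aside a whole spanning set for each term that is finally used. Removing it would determine the order of magnitude of $\ell(G)$ for every $G$.

\begin{problem*}
Is there an absolute constant $C$ such that $\ell(G)\le C\,k_{0}(G)$ for all finite abelian groups $G$?
\end{problem*}

\end{document}
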